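# The sharp threshold for localizing solutions of the Einstein constraint equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mao and Tao constructed nontrivial vacuum initial data on $\mathbb R^d$ that are Euclidean outside the sector $\{|x'|\le x_d^\alpha\}$, for $\alpha>3/(d+1)$. We show that, for concave $w$, nontrivial data can be localized in $\{|x'|\le w(x_d)\}$ if and only if $\int^\infty t^2w(t)^{-d-1}dt<\infty$. Thus localization is possible in sectors asymptotically thinner than all of theirs, and impossible for $\alpha\le 3/(d+1)$. We obtain the corresponding sharp criterion around every linear subspace of codimension at least two. The existence part follows from a gluing theorem for convex sets. The rigidity part holds under the dominant energy condition and assumes no decay of the metric.

## 1. Introduction

Let $d\ge3$. For a smooth initial data set $(g,k)$ put
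$$2\mu=R_g+(\operatorname{tr}k)^2-|k|^2,\qquad J=\operatorname{div}\big(k-(\operatorname{tr}k)g\big).$$
The data are *vacuum* if $\mu=0$ and $J=0$. They satisfy the *dominant energy condition* if $\mu\ge|J|$.

Data on $\mathbb R^d$ are *supported in* $A$ if $(g,k)=(\delta,0)$ outside $\overline A$. They are *trivial* if they are induced by a spacelike immersion into Minkowski space. We call an end $\{|x|>R_0\}$ *asymptotically flat* if, for every $\beta$,
$$|x|^{|\beta|}|\partial^\beta(g-\delta)|+|x|^{|\beta|+1}|\partial^\beta k|\to0\quad\text{as }|x|\to\infty .$$

### Previous results

The positive mass theorem excludes nontrivial vacuum data with compact support. Carlotto and Schoen [CS] asked for the optimal localization, and localized arbitrary asymptotically flat vacuum data in cones. The decay $O(|x|^{2-d})$ in cones was obtained by Aretakis–Czimek–Rodnianski [ACR] and Mao–Tao [MT]. See [LL, SW] for further results on cones.

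Carlotto [Ca, Open Problem 3.14] asked about smaller regions. To my knowledge, the best existence result is [MT, Theorem 3]. For $3/(d+1)<\alpha<1$ it gives small nontrivial vacuum data supported in $\{|x'|\le x_d^\alpha\}$, with
$$g-\delta=O(|x|^{1-\alpha(d-1)}),\qquad k=O(|x|^{1-\alpha d}).$$

In the other direction, [CS, §2.2] excludes regions of zero solid angle when $k=0$ and $g-\delta$ decays like $|x|^{2-d}$ with derivatives. The recent rigidity theorems [MY, YZ, CLW] also assume fast decay. They do not decide what happens for $\alpha\le3/(d+1)$.

### New results

Write $x=(y,z)\in\mathbb R^m\times\mathbb R^n$, where $d=m+n$. A *profile* is a continuous concave function $w:[0,\infty)\to[0,\infty)$ that is positive on $(0,\infty)$. It is nondecreasing and subadditive, and $w(r)/r$ is nonincreasing. Put
$$T_w=\{|z|\le w(|y|)\},\qquad \Omega_w=\{|y|<2y_1,\ |z|<w(y_1)\},\qquad \mathcal I(w)=\int_1^\infty\frac{r^{3-m}}{w(r)^{n+2}}\,dr .$$
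The set $\Omega_w$ is a convex subset of $T_w$. For $m=1$ it is the sector $\{y>0,\ |z|<w(y)\}$.

**Theorem 1.** Let $m\ge1$, $n\ge2$, and let $w$ be a profile.

**(i)** If $\mathcal I(w)<\infty$, there are smooth nontrivial vacuum data on $\mathbb R^d$ supported in $\Omega_w$ such that, as $r=|x|\to\infty$,
$$|g-\delta|+w(r)|k|=O\big(r^{2-m}w(r)^{-n}\big)=o(1).$$
Suppose also that $w$ is unbounded, which is automatic for $m\le4$. Then any asymptotically flat vacuum data on $\mathbb R^d$ agree, on any given compact set, with vacuum data that are supported in a translate of $\Omega_w$ and tend to $(\delta,0)$.

**(ii)** Suppose $\mathcal I(w)=\infty$. Let $(g,k)$ be smooth data on $\mathbb R^d$ that are supported in $T_w$ and satisfy the dominant energy condition. Assume that, for some $C$,
$$C^{-1}\delta\le g\le C\delta,\qquad |k|\le C/w(1+|y|). \tag{1}$$
Then $(g,k)$ is trivial. In particular, if $k=0$, then $g$ is flat.

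Condition (1) holds for asymptotically flat data and for data with the anisotropic decay of [MT]. Theorem 1 has the following consequences.

- The exponent $3/(d+1)$ in [MT] is optimal, and the endpoint is excluded.
- Sectors of width $x_d^{3/(d+1)}(\log x_d)^\beta$ at infinity support nontrivial data exactly when $\beta>1/(d+1)$.
- For $n\ge2$, the tube $\mathbb R^m\times B^n$ supports nontrivial data exactly when $m\ge5$.

Part (i) follows from a more general theorem.

**Theorem 2.** Let $\Omega\ni0$ be open and convex. Let $v(r)$ and $\rho(r)$ be the volume and inradius of $\Omega\cap B_r$, and assume
$$\int_1^\infty\frac{r^3\,dr}{\rho(r)^2v(r)}<\infty. \tag{2}$$
Let $(M,g_0,k_0)$ be vacuum data with an asymptotically flat end. Fix $R_1$ and $\ell\in\mathbb N$.

Then one can modify the data within the part $\{|x|>R_1\}$ of this end to obtain smooth vacuum data $(g,k)$ that equal $(\delta,0)$ on the end outside some dilate $R\Omega$. With $r=|x|$,
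$$|\partial^\beta(g-\delta)|+\rho(r)|\partial^\beta k|\le C\,\frac{r^2}{v(r)}\,\rho(r)^{-|\beta|},\qquad |\beta|\le\ell. \tag{3}$$
A derivative in the direction of a ray contained in $\Omega$ gains $r^{-1}$ in place of $\rho(r)^{-1}$. If $k_0=0$, then $k=0$.

For cones and power sectors, (3) gives the decay rates of [MT, Theorems 1 and 3].

The last result shows that Theorem 1(ii) fails for $n=1$ (take $d=4$ or $5$). It also shows that (2) is not necessary for every convex set.

**Theorem 3.** For $d\ge4$ there is a smooth, non-flat, scalar-flat metric on $\mathbb R^d$ that equals $\delta$ outside the slab $\{|x_d|<1\}$ and satisfies $g-\delta=O(|x|^{3-d})$.

### Methods

Existence uses Bogovskii's operator, which was brought to the constraint equations in [MT, MOT, IMOT]. We combine it with the affine covariance of the linearized equations.

Rigidity uses Witten's identity [W] on a mean convex tube, with the boundary condition of [GHHP]. Compare [HM] for the role of the weight $1/H$. The main new ingredient is Proposition 10. It shows that cutting off Witten's identity effectively costs *two* derivatives of the cutoff. The condition $\mathcal I(w)=\infty$ makes the resulting second-order capacity vanish.

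Sections 2 and 3 are independent and have separate notation.

## 2. Existence

As in [MT], put $h=g-\delta-\operatorname{tr}_\delta(g-\delta)\,\delta$ and $\pi=k-(\operatorname{tr}_\delta k)\delta$. This change of variables is invertible. For $u=(h,\pi)$ the vacuum constraints read
$$Pu:=(\partial_i\partial_jh^{ij},\ \partial_i\pi^{ij})=\mathcal N(u).$$
The first component of $\mathcal N$ is a sum of terms $h\,\partial^2h$, $\partial h\,\partial h$ and $\pi\pi$. The second is a sum of terms $h\,\partial\pi$ and $\pi\,\partial h$. All coefficients are smooth functions of $h$ near $0$.

### 2.1. A local inverse

We use the following result [CM]. Let $D$ be a bounded domain, star-shaped with respect to a ball. Let $\theta$ be a bump function in that ball with integral one. There is a pseudodifferential operator $\mathcal B=(\mathcal B^i)$ of order $-1$, depending only on $\theta$, that preserves support in $\overline D$ and satisfies
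$$\partial_i\mathcal B^if=f-\theta\textstyle\int f .$$

Let $\mathcal K$ be the space of pairs consisting of an affine function and a Euclidean Killing form. The *moments* of $\mathbf f=(f,F)$ are its pairings with $\mathcal K$. Put $T^{ij}=\mathcal B^iF^j$ and $A^{ij}=\frac12(T^{ij}-T^{ji})$. Define $S_D\mathbf f=(h,\pi)$ by
$$h^{ij}=\tfrac12(\mathcal B^i\mathcal B^j+\mathcal B^j\mathcal B^i)f,\qquad \pi^{ij}=\tfrac12(T^{ij}+T^{ji})+\partial_l(\mathcal B^iA^{lj}+\mathcal B^jA^{li}).$$
The second formula is Belinfante's symmetrization. The operator $S_D$ preserves support in $\overline D$ and maps $H^{s-2}$ to $H^s\times H^{s-1}$. So do its iterated commutators with constant vector fields.

Suppose the moments of $\mathbf f$ vanish. Then $\int\mathcal B^jf=-\int x^jf=0$. Also $\int T^{ij}=-\int x^iF^j$ is symmetric, so $\int A^{ij}=0$. Hence $PS_D\mathbf f=\mathbf f$.

Finally, for $L\in GL(d)$, the equation $Pu=\mathbf f$ and the vanishing of moments are preserved by
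$$\tilde f=f\circ L,\quad \tilde F=L^{-1}(F\circ L),\quad h\circ L=L\tilde hL^T,\quad \pi\circ L=L\tilde\pi L^T. \tag{4}$$

### 2.2. A chain of blocks

After a dilation, $\overline B_3\subset\Omega$. By (2), $\Omega$ is unbounded, so after a rotation $\Omega+\mathbb R_+e_1\subset\Omega$. Write $x=(x_1,x_\perp)$ and set
$$G=\big(\Omega\cap\{|x_\perp|<x_1+10\}\big)\setminus\overline B_1 .$$
This is a connected, locally Lipschitz domain.

For $j\ge3$ put $r_j=2^j$, $v_j=v(r_j)$, $\rho_j=\rho(r_j)$, and
$$K_j=\Omega\cap B_{r_j},\qquad G_j=G\cap\{r_j/2<x_1<2r_j\}.$$
The sets $G_j$ are convex. By convexity of $\Omega$,
$$K_j\subset K_{j+1}\subset2K_j,\qquad \tfrac32r_je_1+\tfrac14K_j\subset G_j\cap G_{j+1},\qquad G\cap\{x_1<4r_j\}\subset8K_j. \tag{5}$$
In particular, consecutive $v_j$ are comparable, as are consecutive $\rho_j$. Condition (2) becomes
$$\sum_j\frac{r_j^4}{\rho_j^2v_j}<\infty. \tag{6}$$
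Since $\rho_j\le r_j$, it follows that $r_j^2/v_j\to0$.

John's ellipsoid theorem gives $L_j\in GL(d)$ and points $c_j$ with $c_j+L_jB_1\subset K_j\subset c_j+dL_jB_1$. Thus
$$\|L_j\|\le r_j,\qquad \|L_j^{-1}\|\le d/\rho_j,\qquad |\det L_j|\simeq v_j,\qquad \|L_j^{-1}L_{j\pm1}\|\le C. \tag{7}$$
Moreover, $|L_j^{-1}e|\le2d/r_j$ for each unit vector $e$ with $\mathbb R_+e\subset\Omega$.

Call $L_j^{-1}x$ the *$j$-th coordinates*. In these coordinates, (5) shows that $G_j\cap G_{j+1}$ contains a ball of radius $1/4$. It also shows that $G\cap\{x_1<4r_j\}$ lies in $B_{16d}$.

Cover $\overline G\cap\{x_1\le8\}$ by finitely many bounded open sets $O_j$, $j_0\le j\le2$, such that $G_j=G\cap O_j$ is star-shaped with respect to a ball. By adding and repeating sets, arrange that $G_j\cap G_{j+1}\neq\emptyset$ for all $j\ge j_0$. For $j\le2$ put $L_j=I$ and $r_j=v_j=\rho_j=1$.

Take a smooth partition of unity $(\chi_j)$ on $\overline G$ as follows. For $j\le2$, $\chi_j$ is supported in $O_j$. For $j\ge3$, $\chi_j=\chi(x_1/r_j)$ with a fixed $\chi\in C_c^\infty(\frac12,2)$. In the $j$-th coordinates, the derivatives of $\chi_j$ are bounded uniformly in $j$.

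### 2.3. A global inverse

Fix an integer $s>\ell+d/2+2$. Write $|u|_{j,s}=\|(\chi_ju)\circ L_j\|_{H^s}$, taken componentwise. On fields supported in $\overline G$, define Banach spaces $X$ and $Y$ by the norms
$$\|(h,\pi)\|_X=\sup_j\frac{v_j}{r_j^2}\big(|h|_{j,s}+\rho_j|\pi|_{j,s-1}\big),\qquad \|\mathbf f\|_Y=\sum_jv_j|\mathbf f|_{j,s-2}.$$

**Lemma 4.** There is a bounded operator $S:Y\to X$ with $PS=\mathrm{id}$, which acts separately on the two components. For $|\beta|\ge1$,
$$\|\partial^\beta S\mathbf f\|_X\le C_0\|\partial^\beta\mathbf f\|_Y+C_\beta\sum_{|\gamma|<|\beta|}\|\partial^\gamma\mathbf f\|_Y, \tag{8}$$
where $C_0$ is independent of $\beta$.

*Proof.* Choose $\mathbf m_j\in C_c^\infty(G_j\cap G_{j+1})$ with the same moments as $\sum_{i\le j}\chi_i\mathbf f$. Specifically, in the $j$-th coordinates take a translate of a fixed nonnegative bump function, multiplied by the unique suitable element of $\mathcal K$. Put $\mathbf m_{j_0-1}=0$.

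Then $\mathbf f_j=\chi_j\mathbf f+\mathbf m_{j-1}-\mathbf m_j$ is supported in $\overline G_j$ and has zero moments. Also $\sum_j\mathbf f_j=\mathbf f$, and the sum is locally finite.

We have $\|\mathbf f\|_{L^1}\le C\|\mathbf f\|_Y$. In the $j$-th coordinates, $\sum_{i\le j}\chi_i\mathbf f$ is supported in a fixed ball, so its moments are bounded by its $L^1$ norm. By (7), the transform (4) of $\mathbf f_j$ under $L_j$ therefore satisfies
$$\|\tilde f_j\|_{H^{s-2}}+\rho_j\|\tilde F_j\|_{H^{s-2}}\le Cv_j^{-1}\|\mathbf f\|_Y .$$

Let $S_j$ be the operator of §2.1 for $L_j^{-1}G_j$, transported back by (4). In the $j$-th coordinates, for $j\ge3$, these operators can be taken to be translates of a single operator. Their bounds are therefore uniform. Transforming back multiplies components by at most $Cr_j^2$. Hence $S\mathbf f=\sum_jS_j\mathbf f_j$ is a bounded right inverse.

For (8), the contribution of the $\mathbf m_j$ is smooth, and its $\beta$-th derivative has $X$-norm at most $C_\beta\|\mathbf f\|_Y$. In the remaining terms, commute $\partial^\beta$ through $S_j\chi_j$. In the $j$-th coordinates each $\partial_i$ is a constant vector field of bounded length, so the iterated commutators are uniformly bounded. The leading term is $\sum_jS_j\chi_j\partial^\beta\mathbf f$, whose bound does not depend on $\beta$. ∎

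### 2.4. Proof of Theorem 2

In the $j$-th coordinates each Cartesian derivative costs at most $C/\rho_j$, and $H^{s-2}$ is an algebra. So, for small $u\in X$,
$$v_j|\mathcal N(u)|_{j,s-2}\le Cv_j\rho_j^{-2}\Big(\frac{r_j^2}{v_j}\Big)^2\|u\|_X^2=C\frac{r_j^4}{\rho_j^2v_j}\|u\|_X^2. \tag{9}$$
The right side is summable by (6).

Express the rescaled data $(g_0(Rx),Rk_0(Rx))$ on $\{|x|>1/2\}$ in the variables $(h,\pi)$. Multiply by a cutoff that equals $1$ on $B_2$ and is supported in $B_3$. Call the result $u_0$. It tends to $0$ in $C^s$ as $R\to\infty$.

For small $u\in X$ put $\mathcal F(u)=\mathcal N(u_0+u)-Pu_0$. This vanishes on $\{1/2<|x|<1\}$. Extended by zero, it is supported in $\overline G$. Moreover $\|\mathcal F(0)\|_Y\to0$ as $R\to\infty$.

If $\|u_0\|_{C^s}\le\varepsilon$ and $\|u\|_X\le\varepsilon$, the estimate leading to (9) gives $\|D\mathcal F(u)\|_{X\to Y}\le C_1\varepsilon$. Choose $\varepsilon$ small, with $(\|S\|+C_0)C_1\varepsilon\le\frac12$. Then choose $R>R_1$ large. The iterates $u^{(0)}=0$, $u^{(l+1)}=S\mathcal F(u^{(l)})$ converge to a fixed point $u$, and $u_0+u$ solves the constraints.

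To see that $u$ is smooth, note that $\partial^\beta\mathcal F(u)-D\mathcal F(u)\partial^\beta u$ is bounded in $Y$ in terms of $u_0$ and the norms $\|\partial^\gamma u\|_X$ with $|\gamma|<|\beta|$. This follows as in (9), because every term not containing $u_0$ is at least quadratic in $u$. By (8) and induction on $|\beta|$,
$$\|\partial^\beta u^{(l+1)}\|_X\le\tfrac12\|\partial^\beta u^{(l)}\|_X+C_\beta' .$$
So $\partial^\beta u\in X$ for every $\beta$.

The solution agrees with the rescaled data for $|x|<1$ and is Euclidean outside $\Omega$. Undo the scaling. Sobolev embedding in the $j$-th coordinates, with the bounds on $L_j^{-1}$, gives (3) and the gain along rays. If $k_0=0$, every iterate has $\pi=0$. ∎

### 2.5. Proof of Theorem 1(i)

For a translate of $\Omega_w$ containing $0$, we have $v(r)\simeq r^mw(r)^n$ and $\rho(r)\simeq w(r)$ for large $r$. So (2) is equivalent to $\mathcal I(w)<\infty$.

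Take $k_0=0$ and a non-flat, scalar-flat, asymptotically flat metric $g_0$ on $\mathbb R^d$. The usual conformal method produces one from a small compactly supported perturbation of $\delta$ that is not locally conformally flat. Apply Theorem 2, retaining a point of nonzero curvature. Then rescale and translate. The resulting data are nontrivial by the Gauss equation.

Now let $w$ be unbounded. By dominated convergence, there are $c_l\ge1$ with $\mathcal I(w/l+c_l)\le2^{-l}$. The profile $\tilde w=\inf_{l\ge1}(w/l+c_l)$ satisfies $\mathcal I(\tilde w)\le1$ and $\tilde w/w\to0$. For each $R\ge1$ and all large $t$ we then have $R\Omega_{\tilde w}+te_1\subset\Omega_w$. Apply Theorem 2 to a translate of $\Omega_{\tilde w}$. ∎

### 2.6. Proof of Theorem 3

Write $x=(y,z)\in\mathbb R^{d-1}\times\mathbb R$. For $N=N(y,z)>0$, the metric $dy^2+N^2dz^2$ has scalar curvature $-2\Delta_yN/N$. We use these metrics to absorb the cokernel, in the spirit of [Co].

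Let $f\in H^{s-2}$ be supported in $\overline B_1$. Let $b_f\in C_c^\infty(B_1)$ be a fixed bump function times an affine function, with the same affine moments as $f$. For each $z$, let $\nu_f(\cdot,z)$ be the decaying solution of $-2\Delta_y\nu_f=b_f$. Since $d-1\ge3$, the function $\nu_f$ is smooth and $O(|y|^{3-d})$. It vanishes for $|z|\ge1$.

Take $0\neq\varphi\in C_c^\infty(B_1)$. Define $h_0^{12}=h_0^{21}=\partial_3\varphi$ and $h_0^{13}=h_0^{31}=-\partial_2\varphi$, with all other components zero. Then $h_0$ is trace-free and $\partial_i\partial_jh_0^{ij}=0$. Its linearized curvature has the nonzero component $\pm\partial_1\partial_2\partial_3\varphi$. Put
$$h=\varepsilon h_0+S_{B_1}(f-b_f),\qquad g=dy^2+(1+\nu_f)^2dz^2+h-\tfrac{\operatorname{tr}h}{d-1}\delta ,$$
using only the first component of $S_{B_1}$.

Then $R_g$ is supported in $\overline B_1$ and equals $f+Q(f,\varepsilon)$. Here $Q$ is a smooth $H^{s-2}$-valued map that vanishes to second order at $0$. For small $\varepsilon$, contraction solves $f=-Q(f,\varepsilon)$, with $f=O(\varepsilon^2)$. Smoothness follows by differentiating the iteration as in §2.4. Finally, $g=\delta+\varepsilon h_0+O(\varepsilon^2)$ in $C^2(B_1)$, so $g$ is not flat. ∎

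## 3. Rigidity: proof of Theorem 1(ii)

### 3.1. A mean convex tube

Since $\mathcal I(w)=\infty$ and $d\ge3$, we have $w(r)/r\to0$. Fix $0\le\theta\in C_c^\infty(1,2)$ with integral one, and put
$$\langle y\rangle=(L^2+|y|^2)^{1/2},\qquad \lambda(y)=\int w(t\langle y\rangle)\theta(t)\,dt.$$
Then, with constants independent of $L$,
$$w(\langle y\rangle)\le\lambda\le2w(\langle y\rangle),\qquad |\nabla^j\lambda|\le C_j\lambda\langle y\rangle^{-j},\qquad \lambda/\langle y\rangle\le2w(L)/L.$$

Let $U=\{|z|<3\lambda(y)\}$ and $\Sigma=\partial U$, with outer normal $\nu$ and mean curvature $H$. Let $D_y$ be the slice of $U$ over $y$. The data are Euclidean on the *collar* $\{\lambda<|z|\le3\lambda\}$.

As $L\to\infty$, we have $3\lambda H\to n-1>0$ uniformly. Fix $L\ge1$ so large that $|\nabla\lambda|\le\frac12$ and $H\simeq1/\lambda$. We then also have
$$|k|\le C/\lambda,\qquad |\nu_i|\le C\lambda/\langle y\rangle\quad(1\le i\le m).$$
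From now on, constants may depend on the data, on $w$ and on $L$. They never depend on the parameter $T$ below or on cutoff functions. By (1), norms and volume elements for $g$ and $\delta$ are comparable. Integrals of functions over $U$ are taken with respect to $dv_g$ unless indicated.

### 3.2. Spinors

Let $\mathbb S$ be a real Euclidean space with anticommuting symmetric involutions $\sigma_0,\dots,\sigma_d$. The operators $\sigma_0\sigma_j$, $1\le j\le d$, make it a Clifford module. Trivialize the associated spinor bundle by the Gram–Schmidt frame of $g$. The spin connection $\nabla$ is metric, commutes with $\sigma_0$, and equals $\partial$ outside $T_w$.

Indices from $1$ to $d$ refer to this frame, and we identify vectors with 1-forms. Put
$$\hat\nabla_j=\nabla_j+\tfrac12k_{jl}\sigma_l,\qquad \mathcal D=\sigma_j\hat\nabla_j,\qquad \sigma_{jl}=\sigma_j\sigma_l-\delta_{jl},$$
$$f(\psi)=|\psi|^2,\qquad V_j(\psi)=\langle\psi,\sigma_j\psi\rangle,\qquad \mathsf B_j(\psi)=\langle\psi,\hat\nabla_j\psi-\sigma_j\mathcal D\psi\rangle .$$
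Since $|V|\le f$, Witten's identity [W, BC] and the energy condition give
$$\operatorname{div}\mathsf B=|\hat\nabla\psi|^2-|\mathcal D\psi|^2+\tfrac12(\mu f+\langle J,V\rangle)\ge|\hat\nabla\psi|^2-|\mathcal D\psi|^2. \tag{10}$$
Direct differentiation gives
$$\nabla_jf=2\langle\psi,\hat\nabla_j\psi\rangle-k_{jl}V_l,\qquad \nabla_jV_l=2\langle\sigma_l\psi,\hat\nabla_j\psi\rangle-k_{jl}f, \tag{11}$$
$$\nabla_j\langle\sigma_j\psi,\sigma_0\phi\rangle=\langle\mathcal D\psi,\sigma_0\phi\rangle-\langle\sigma_0\psi,\mathcal D\phi\rangle. \tag{12}$$

On $\Sigma$ we have $\mathsf B_\nu(\psi)=\langle\psi,\mathcal A\psi\rangle$, where $\mathcal A=-\nu_j\sigma_{jl}\partial_l$. This operator is tangential, and it is symmetric on $L^2(\Sigma)$ by Stokes' theorem.

Let $\sigma_\nu=\nu_j\sigma_j$, and suppose $\sigma_\nu\xi=\xi$ on $\Sigma$. Differentiating this relation along an orthonormal tangent frame $e_A$ gives $\langle\xi,\sigma_A\partial_A\xi\rangle=H|\xi|^2-\langle\xi,\sigma_A\partial_A\xi\rangle$. Hence
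$$\langle\xi,\mathcal A\xi\rangle=-\tfrac12H|\xi|^2. \tag{13}$$

We use two standard regularity results.

**(R1)** The condition $\sigma_\nu\xi=\xi$ is a self-adjoint local elliptic boundary condition for the formally self-adjoint Dirac-type operator $\sigma_0\mathcal D$. Weak $L^2$ solutions with smooth right side are smooth up to the boundary and satisfy the usual local elliptic estimates [BB, §7; BC]. The statement localizes because cutoffs preserve the boundary condition.

**(R2)** Let $f\ge0$ satisfy $\operatorname{div}(\nabla f+bf)\ge0$ on a ball of radius $r$, for a uniformly elliptic metric and $|b|\le C/r$. Then $f\le Cr^{-d}\int f$ on the concentric ball of radius $r/2$. This is [GT, Theorem 8.17], with the exponent lowered to one by the usual interpolation.

### 3.3. Harmonic spinors and preliminary bounds

Let $T$ be large, and put $U_T=U\cap\{|y|<T\}$.

**Lemma 5.** There is a smooth map $\Phi:\overline U\cap\{|y|<T\}\to\operatorname{End}\mathbb S$ such that, with $\Xi=\Phi-I$,
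$$\mathcal D\Phi=0,\qquad \sigma_\nu\Xi=\Xi\ \text{ on }\Sigma,\qquad \int_{U_T}|\Phi|^2\le CT^mw(T)^n.$$

*Proof.* Consider smooth $\psi$ with compact support in $\overline U\cap\{|y|<T\}$ and $\sigma_\nu\psi=\psi$ on $\Sigma$. By (10) and (13), $\|\mathcal D\psi\|_{L^2}^2\ge\frac12\int_\Sigma H|\psi|^2$. For a unit $s\in\mathbb S$, it follows that
$$\Big|\int_\Sigma\langle\psi,\sigma_0s\rangle\Big|^2\le\|\mathcal D\psi\|^2_{L^2}\int_{\Sigma\cap\{|y|<T\}}\frac2H\le CT^mw(T)^n\|\mathcal D\psi\|^2_{L^2}.$$
The Riesz theorem gives $\phi\in L^2(U_T)$, with the stated bound, such that for all such $\psi$
$$\int_U\langle\mathcal D\psi,\sigma_0\phi\rangle=\int_\Sigma\langle\psi,\sigma_0s\rangle .$$
By (12), $\xi=\phi-s$ is a weak solution of $\mathcal D\xi=-\mathcal Ds$ with $\sigma_\nu\xi=\xi$. Apply (R1), and define $\Phi s=\phi$ on a basis of $\mathbb S$. ∎

For an orthonormal basis $(s_a)$ of $\mathbb S$, put
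$$q=\sum_a\operatorname{div}\mathsf B(\Phi s_a),\qquad e(y)=\int_{D_y}q\,dz+\frac1\lambda\int_{\partial D_y}|\Xi|^2 .$$
By (10), each summand of $q$ is nonnegative, and $q\ge|\hat\nabla\Phi|^2$.

Let $N=N(y)\ge0$ be smooth with compact support in $\{|y|<T\}$. For $s\in\mathbb S$ and $\xi=\Xi s$, we have on $\Sigma$
$$\langle\mathcal A(Ns),\xi\rangle=-\sum_{i\le m}\partial_iN\,\langle(\sigma_i-\nu_i)s,\xi\rangle .$$
Integration by parts, the symmetry of $\mathcal A$, and (13) therefore give
$$\int Ne\,dy\simeq\int_UNq+\frac12\int_\Sigma NH|\Xi|^2=\sum_{i=1}^m\Lambda_i(\partial_iN), \tag{14}$$
where
$$\Lambda_i(p)=-\sum_a\Big(\int_Up\,\langle dy^i,\mathsf B(\Phi s_a)\rangle+\int_\Sigma p\,\langle(\sigma_i-\nu_i)s_a,\Xi s_a\rangle\Big). \tag{15}$$
Both $q$ and $\Lambda_i$ are traces, so they do not depend on the basis.

Foliate $U$ by chords in the $z_1$ direction. Let $G$ be the $\hat\nabla$-parallel transport of $I$ along each chord from its entry point. Chords have length at most $6\lambda$, and $|k|\le C/\lambda$. Gronwall's inequality gives $|G|\le C$ and
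$$|\Phi-G|\le C|\Xi(\text{entry point})|+C\int_{\text{chord}}|\hat\nabla\Phi| .$$
Square this and integrate over $D_y$. In the collar, integrate radially from $\Sigma$ instead. We obtain
$$\int_{D_y}|\Phi-G|^2+\int_{D_y\cap\{|z|>\lambda\}}|\Xi|^2\le C\lambda^2e(y). \tag{16}$$
Also, by Cauchy–Schwarz,
$$\int_{\partial D_y}|\Xi|\le C\lambda^{n/2}e^{1/2}. \tag{17}$$

**Lemma 6.** There are $C$ and $r_0$ such that, for all large $T$,
$$|\Phi|\le C\quad\text{for }|y|\le T/4,\qquad\quad \int_{|y|<r}e\le Cr^{m-2}w(r)^n\quad\text{for }r_0\le r\le T/4.$$

*Proof.* Fix $|y_0|\le T/4$. For $r\le T/4$ put
$$E(r)=\int_{|y-y_0|<r}e,\qquad b(r)=\lambda(y_0)+w(r),\qquad F(r)=\frac{E(r)}{r^{m-2}b(r)^n}.$$
Subadditivity of $w$ gives $\lambda\le4b(r)$ for $|y-y_0|<2r$.

Use (14) with $N$ the square of a standard cutoff. By $|\mathsf B|\le|\Phi||\hat\nabla\Phi|$, (17) and Cauchy–Schwarz,
$$E(r)\le Cr^{-2}\int_{|y-y_0|<2r}\Big(\lambda^n+\int_{D_y}|\Phi|^2\Big)dy .$$
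For $T/8\le r\le T/4$, Lemma 5 now gives $F(r)\le C$. For $r\le T/8$, (16) gives
$$F(r)\le C+C(b(r)/r)^2F(2r).$$

Recall that $w(r)/r\to0$ and $\lambda\ge w(L)$. So there is $K\ge1$, independent of $y_0$, such that $r\ge K\lambda(y_0)$ implies both $b(r)\le r$ and $C(b(r)/r)^2\le\frac12$. For large $T$ we also have $K\lambda(y_0)\le T/4$. Iteration gives $F(r)\le C$ for $K\lambda(y_0)\le r\le T/4$. Taking $y_0=0$ proves the second claim.

Taking $r=K\lambda(y_0)$ and using (16), we get
$$\int_{U\cap\{|y-y_0|<\lambda(y_0)\}}|\Phi|^2\le C\lambda(y_0)^d .$$
By (10) and (11), each $f=f(\Phi s)$ satisfies $\operatorname{div}(\nabla f+kV)\ge0$, and $|kV|\le Cf/\lambda$. So (R2) bounds $\Phi$ where $|z|\le2\lambda$.

In the collar, $\Xi$ solves the flat homogeneous boundary problem. After rescaling by $\lambda(y_0)$, the boundary is uniformly smooth. So (R1) bounds $\Phi$ where $|z|\ge2\lambda$. ∎

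### 3.4. The currents

From now on we work over $\{|y|<T/4\}$.

**Lemma 7.** Let $s$ be a unit spinor and $V^0=\langle s,\sigma_js\rangle dx^j$. Then
$$V(\Phi s)=V^0+du+\epsilon,$$
where $u$ is smooth and vanishes near $\Sigma$, $|u|\le C\lambda$, and $\int_{D_y}|\epsilon|^2\le C\lambda^2e(y)$.

*Proof.* Write $V=V(\Phi s)$, and let $\|\cdot\|$ denote the $L^2(D_y)$ norm. By (11), the symmetry of $k$, and Lemma 6,
$$|V|\le C,\qquad |dV|\le C|\hat\nabla\Phi|. \tag{18}$$
Let $\beta=\chi(|z|/\lambda)(V-V^0)$, where $0\le\chi\le1$ is smooth, equals $1$ on $[0,1]$, and vanishes on $[2,\infty)$. In the collar, $|V-V^0|\le C|\Xi|$. So (16) and (18) give
$$\|V-V^0-\beta\|+\lambda\|d\beta\|\le C\lambda e^{1/2}.$$

Put $u_1=\int_{-\infty}^{z_1}\beta(\partial_{z_1})\,dz_1$ and $u_2=\int_{\mathbb R}\beta(\partial_{z_1})\,dz_1$. In Cartesian components,
$$\beta-du_1=\int_{-\infty}^{z_1}\iota_{\partial_{z_1}}d\beta\,dz_1,\qquad du_2=-\int_{\mathbb R}\iota_{\partial_{z_1}}d\beta\,dz_1 .$$
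Both have norm at most $C\lambda\|d\beta\|$.

The function $u_2$ does not depend on $z_1$ and vanishes when $|(z_2,\dots,z_n)|\ge2\lambda$. Since $n\ge2$, Poincaré's inequality in $z_2$ gives $\|u_2\|\le C\lambda^2\|d\beta\|$.

Take $u=u_1-\tilde\chi(z_1/\lambda)u_2$, where $\tilde\chi$ is smooth, vanishes on $(-\infty,-1]$, and equals $1$ on $[1,\infty)$. Then $u$ is supported in $\{|z|\le2\sqrt2\,\lambda\}$. It satisfies $|u|\le C\lambda$ and $\|\beta-du\|\le C\lambda\|d\beta\|$. ∎

For each $j\in\{1,\dots,d\}$, choose a unit spinor $t_j$ with $\sigma_jt_j=t_j$. For $\Psi\in\operatorname{End}\mathbb S$ put
$$\vartheta^j[\Psi]=\tfrac12\big(V(\Psi t_j)-V(\Psi\sigma_0t_j)\big).$$

Fix $i\le m$ and a unit spinor $s_+$ with $\sigma_is_+=s_+$. Let $s_-=\sigma_0s_+$, so that $\sigma_is_-=-s_-$. With $f_\pm=f(\Psi s_\pm)$ and $V_\pm=V(\Psi s_\pm)$, define
$$W_j[\Psi]=\langle\sigma_j\Psi s_+,\sigma_0\Psi s_-\rangle,\qquad Z[\Psi]=\tfrac12(f_-V_+-f_+V_-).$$
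At Euclidean points with $\Psi=I$, we have $\vartheta^j=dx^j$, $V_\pm=\pm dy^i$, and $W=Z=dy^i$.

For $\Psi=\Phi$, write $\mathsf B_\pm=\mathsf B(\Phi s_\pm)$. Equations (11) give $\nabla f_\pm=2\mathsf B_\pm-kV_\pm$ and $\operatorname{div}V_\pm=-f_\pm\operatorname{tr}k$. The terms containing $k$ cancel in $\operatorname{div}Z$. Together with (12), this yields
$$\operatorname{div}W[\Phi]=0,\qquad \operatorname{div}Z[\Phi]=\langle\mathsf B_-,V_+\rangle-\langle\mathsf B_+,V_-\rangle. \tag{19}$$

**Lemma 8.** For $\Psi=G$ and every 1-form $\eta$,
$$\langle\eta,W\rangle\,dv_g=\langle\eta,Z\rangle\,dv_g=\vartheta^1\wedge\dots\wedge\vartheta^{i-1}\wedge\eta\wedge\vartheta^{i+1}\wedge\dots\wedge\vartheta^d .$$

*Proof.* Work along a chord with tangent $X$, and put $a=k(X,\cdot)$. By (11), the current of a $\hat\nabla$-parallel spinor solves
$$Xf=-\langle a,V\rangle,\qquad \nabla_XV=-fa. \tag{20}$$

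Put $F_{jl}=\langle\sigma_{jl}Gs_+,\sigma_0Gs_-\rangle$. The relations $[\sigma_l,\sigma_j]=2\sigma_{lj}$ and $[\sigma_r,\sigma_{jl}]=2\delta_{rj}\sigma_l-2\delta_{rl}\sigma_j$ give
$$\nabla_XW_j=a_lF_{lj},\qquad \nabla_XF_{jl}=a_jW_l-a_lW_j .$$
By (20), the pair $Z_j$, $\frac12(V_{+j}V_{-l}-V_{+l}V_{-j})$ solves the same system. Both pairs start at $(dy^i,0)$. Hence $W=Z$.

Let $(f^\alpha,\theta^\alpha)$, $0\le\alpha\le d$, be the solutions of (20) with initial values $(1,0)$ for $\alpha=0$ and $(0,dx^j)$ for $\alpha=j$. Equation (20) preserves $-f^2+|V|^2$. So these solutions form the rows of a matrix $M\in SO(1,d)$.

By uniqueness, $\vartheta^j=\theta^j$ and $(f_\pm,V_\pm)=(f^0\pm f^i,\theta^0\pm\theta^i)$. Thus $Z_j=f^0\theta^i_j-f^i\theta^0_j$. This is the minor of $M$ with rows $\{0,i\}$ and columns $\{0,j\}$.

Since $M\in SO(1,d)$, it is also the minor of $M^{-1}$ with rows $\{0,j\}$ and columns $\{0,i\}$. By Jacobi's complementary minor identity, it equals the $(i,j)$ cofactor of the $d\times d$ matrix with rows $\theta^1,\dots,\theta^d$. This is the assertion. ∎

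### 3.5. The cancellation

For $p\in C_c^\infty(\{|y|<T/4\})$ put
$$\mathcal E(p)=\int\Big[\Big(|\nabla p|+\frac{|p|}{\langle y\rangle}\Big)\lambda^{(n+2)/2}e^{1/2}+|p|\,\lambda\,e\Big]dy .$$
Write $A\equiv A'$ if $|A-A'|\le C\mathcal E(p)$.

Let $\epsilon$ be any remainder from Lemma 7. By (16), (17), the bound on $\nu_i$, and Cauchy–Schwarz on slices, each of the integrals
$$\int_U|\nabla p|\big(|\Phi-G|+|\epsilon|+\lambda|\hat\nabla\Phi|\big),\quad \int_U|p|\big(\lambda q+|\epsilon||\hat\nabla\Phi|\big),\quad \int_\Sigma|p|\big(|\Xi|^2+|\nu_i||\Xi|\big) \tag{21}$$
is $\equiv0$. From now on, $W$, $Z$, $\vartheta^j$, $f_\pm$ and $V_\pm$ are evaluated at $\Psi=\Phi$.

**Lemma 9.** $\displaystyle\int_U\langle dp,W\rangle\equiv\int_U\langle dp,Z\rangle\equiv\int_\Sigma p\,\nu_i$.

*Proof.* The expressions in Lemma 8 are polynomial in $\Psi$, and both $\Phi$ and $G$ are bounded. So replacing $G$ by $\Phi$ costs $O(|\nabla p||\Phi-G|)$ pointwise. Hence the first two integrals are
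$$\equiv\int_U\vartheta^1\wedge\dots\wedge dp\wedge\dots\wedge\vartheta^d,$$
with $dp$ in position $i$.

By Lemma 7, $\vartheta^j=dx^j+du^j+\epsilon^j$. Replace the $\vartheta^j$ by $dx^j$ one at a time. Each replacement changes the integral by
$$\int_U(du^j+\epsilon^j)\wedge\omega=\int_U(-u^j\,d\omega+\epsilon^j\wedge\omega).$$
Here $\omega$ is, up to sign, a wedge product of $dp$, some $dx^l$, and some $\vartheta^l$. By (18), $|\omega|\le C|\nabla p|$ and $|d\omega|\le C|\nabla p||\hat\nabla\Phi|$. So each change is $\equiv0$ by (21). What remains is $\int_U\partial_ip\,dx=\int_\Sigma p\,\nu_i$. ∎

**Proposition 10.** $|\Lambda_i(p)|\le C\mathcal E(p)$.

*Proof.* The space $\mathbb S$ has an orthonormal basis made of pairs $s_\pm$ as in §3.4. It suffices to bound the contribution of one pair to (15). Put
$$\xi_\pm=\Xi s_\pm,\qquad \tau=\langle s_+,\xi_+\rangle-\langle s_-,\xi_-\rangle .$$

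On $\Sigma$, the condition $\sigma_\nu\xi_\pm=\xi_\pm$ gives $\langle\xi_+,\sigma_0\xi_-\rangle=0$ and $V_\pm(\nu)=\pm\nu_i+f_\pm-1$. Therefore
$$W_\nu=\nu_i+\tau,$$
$$Z_\nu=\tfrac12\nu_i(f_++f_-)+\tfrac12(f_+-f_-)=\nu_i+\tau+O\big(|\Xi|^2+|\nu_i||\Xi|\big).$$
Since $\operatorname{div}W=0$, Lemma 9 gives
$$\int_\Sigma p\,\tau=\int_U\langle dp,W\rangle-\int_\Sigma p\,\nu_i\equiv0. \tag{22}$$

The boundary contribution of the pair to (15) is $-\int_\Sigma p\,\big(\tau+O(|\nu_i||\Xi|)\big)$. By (21) and (22), it is $\equiv0$.

For the interior contribution, Lemma 7 gives $V_\pm=\pm dy^i+du_\pm+\epsilon_\pm$. Let $u$ be either of $u_\pm$, and $\mathsf B$ either of $\mathsf B_\pm$. Since $|u|\le C\lambda$ and $0\le\operatorname{div}\mathsf B\le q$,
$$\int_Up\,\langle du,\mathsf B\rangle=-\int_Uu\,\big(p\operatorname{div}\mathsf B+\langle dp,\mathsf B\rangle\big)\equiv0 .$$
Also $\int_Up\,\langle\epsilon_\pm,\mathsf B\rangle\equiv0$. So we may replace $dy^i$ by $-V_-$ in its pairing with $\mathsf B_+$, and by $V_+$ in its pairing with $\mathsf B_-$. Using (19), Lemma 9 and (22),
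$$\begin{aligned}-\int_Up\,\langle dy^i,\mathsf B_++\mathsf B_-\rangle&\equiv-\int_Up\operatorname{div}Z=\int_U\langle dp,Z\rangle-\int_\Sigma p\,Z_\nu\\&\equiv-\int_\Sigma p\,(Z_\nu-\nu_i)\equiv-\int_\Sigma p\,\tau\equiv0 .\end{aligned}$$
∎

### 3.6. Conclusion

Let $0\le\zeta\le1$ be smooth with compact support in $\{|y|<T/4\}$. Put
$$\Gamma=|\nabla^2\zeta|+|\nabla\zeta|^2+|\nabla\zeta|/\langle y\rangle .$$
Apply (14) with $N=\zeta^4$, and then Proposition 10:
$$\int\zeta^4e\le C\int\zeta^2e^{1/2}\big(\Gamma\lambda^{(n+2)/2}+|\nabla\zeta|\lambda e^{1/2}\big).$$
By Cauchy–Schwarz,
$$\int\zeta^4e\le C\int\big(\Gamma^2\lambda^{n+2}+|\nabla\zeta|^2\lambda^2e\big). \tag{23}$$

Set $c_j=2^{j(4-m)}w(2^j)^{-n-2}$. The hypothesis $\mathcal I(w)=\infty$ says that $\sum_jc_j=\infty$. Fix $j_1$ with $2^{j_1}\ge\max(L,r_0)$. For large $j_2$, take $T=2^{j_2+4}$ and
$$a_j=\frac{c_j}{c_{j_1}+\dots+c_{j_2}},\qquad \zeta(y)=\sum_{j=j_1}^{j_2}a_j\,\chi(2^{-j}|y|),$$
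with $\chi$ as in Lemma 7.

Then $\zeta=1$ for $|y|\le2^{j_1}$. On $\{2^j\le|y|\le2^{j+1}\}$ we have
$$|\nabla\zeta|\le Ca_j2^{-j},\qquad \Gamma\le Ca_j4^{-j},\qquad \lambda\simeq w(2^j).$$
By Lemma 6, each of the two terms on the right of (23) contributes at most $Ca_j^2/c_j$ on this annulus. Therefore
$$\int_{|y|<2^{j_1}}e\le C\sum_j\frac{a_j^2}{c_j}=\frac{C}{c_{j_1}+\dots+c_{j_2}}\longrightarrow0\qquad(j_2\to\infty).$$

Since $j_1$ can be arbitrarily large, $e\to0$ in $L^1_{\rm loc}$ as $T\to\infty$ through powers of two. Thus $\hat\nabla\Phi\to0$ in $L^2_{\rm loc}$. By (16), $\Phi\to G$ in $L^2_{\rm loc}$, and $\Phi\to I$ in the collar. The field $G$ does not depend on $T$. So $\hat\nabla G=0$ in $U$, and $G=I$ in the collar. Extended by $I$, it is $\hat\nabla$-parallel on all of $\mathbb R^d$.

The pairs $(f^\alpha,\theta^\alpha)$ from the proof of Lemma 8 are constant linear combinations of currents of the spinors $Gs$. They therefore extend to a global Lorentz-orthonormal frame. By (11), $\nabla\theta^\alpha=-f^\alpha k$. In particular $\theta^\alpha$ is closed, so $\theta^\alpha=dX^\alpha$ for functions $X^\alpha$ on $\mathbb R^d$.

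Orthonormality gives
$$g=-(dX^0)^2+\sum_{j=1}^d(dX^j)^2,$$
and shows that $(f^\alpha)$ is a unit timelike normal to the immersion $X:\mathbb R^d\to\mathbb R^{1,d}$. Finally, $\nabla^2X^\alpha=-f^\alpha k$ says that, for the appropriate choice of normal, the second fundamental form of $X$ is $k$. The data are trivial. ∎
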